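\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks=false]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Dt}{{\Delta t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\fcal}{\mathscr{F}}
\newcommand{\Term}{\mathscr{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Dist}{\mathcal{D}}
\newcommand{\Var}{\mathcal{V}}
\newcommand{\scl}{\mathcal{S}_{\mathrm{CL}}}
\newcommand{\ssde}{\mathcal{S}_{\mathrm{SDE}}}
\newcommand{\seps}{\mathcal{S}^{\eps}}
\newcommand{\udt}{u_{\Dt}}
\newcommand{\vdt}{v_{\Dt}}
\newcommand{\edt}{\eta_{\Dt}}
\newcommand{\zdt}{z_{\Dt}}
\newcommand{\ks}{{\kappa_\sigma}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
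\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[A short analysis of operator splitting]
{A short analysis of operator splitting\\ for stochastic balance laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Karlsen and Storr\o{}sten proved that a semi-discrete splitting method for
conservation laws with multiplicative noise converges, and that its $L^1$
error is $O(\Dt^{1/3})$ for $BV$ data and a bounded, homogeneous noise
coefficient. We deduce both theorems from the $L^2$ energy inequality and
one further application of the classical It\^o formula. The variables are
doubled with a kernel that is shifted along the characteristics, so that no
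regularity in space or time has to be propagated. The same argument raises
the rate to $\frac12$, and allows a noise coefficient that is unbounded and
Lipschitz continuous in $x$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Scalar conservation laws with multiplicative noise now have a well-developed
theory of existence, uniqueness and stability \cite{BVW,CDK,DV,FN,KS17}.
Error estimates for their discretization in time are harder to come by,
because the usual doubling of the time variable produces integrands that are
not adapted.

This paper concerns operator splitting for the Cauchy problem
\begin{equation}\label{eq:SBL}
 du+\Div f(u)\,dt=\sigma(x,u)\,dB \quad\text{in } \Pi_T=(0,T)\times\R^d,
 \qquad u(0)=u_0.
\end{equation}
Here $B$ is a real Wiener process on a stochastic basis
$(\Omega,\fcal,\{\fcal_t\}_{t\ge0},P)$ satisfying the usual conditions. The
following four assumptions are in force throughout. For the flux
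$f:\R\to\R^d$, normalized by $f(0)=0$, we require
\begin{gather}
 \norm{f}_{\Lip}<\infty, \tag{$\mathcal{A}_f$}\label{A:f}\\
 \norm{f''}_{L^\infty}<\infty. \tag{$\mathcal{A}_{f,1}$}\label{A:f1}
\end{gather}
For the noise coefficient $\sigma:\R^d\times\R\to\R$ we require
\begin{gather}
 \abs{\sigma(x,a)-\sigma(x,b)}\le\norm{\sigma}_{\Lip}\abs{a-b},
 \qquad \sigma(\cdot,0)\in L^\infty(\R^d),
 \tag{$\mathcal{A}_\sigma$}\label{A:s}\\
 \abs{\sigma(x,a)-\sigma(y,a)}\le M_\sigma\abs{x-y}^{\ks+1/2}(1+\abs{a}),
 \qquad \ks\in(0,\tfrac12].
 \tag{$\mathcal{A}_{\sigma,1}$}\label{A:s1}
\end{gather}
A homogeneous coefficient $\sigma=\sigma(u)$ satisfies \eqref{A:s1} with
$\ks=\frac12$.

The splitting method alternates between the deterministic conservation law
and the equation $du=\sigma(x,u)\,dB$. It was studied by Holden and Risebro
\cite{HR} in one dimension and by Bauzet \cite{Bauzet} in several. Karlsen and
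Storr\o{}sten \cite{KS18} obtained two main results. The first
\cite[Theorem~5.1]{KS18} is convergence to the entropy solution under the
assumptions above, for data of fractional bounded variation. The second
\cite[Theorem~6.1]{KS18} is an $L^1$ error bound of order $\Dt^{1/3}$, for
$BV$ data and bounded $\sigma=\sigma(u)$. Convergence of splitting methods has
also been proved for degenerate parabolic equations, on suitably chosen
partitions, by Kobayasi and Noboriguchi \cite{KN}, and for fractional
equations with L\'evy noise by Behera and Majee \cite{BM}. For comparison,
splitting off a deterministic source is first order accurate \cite{LTW}, and
the rate $\Delta x^{1/2}$ is known for time-continuous difference schemes with
homogeneous noise \cite{KMV}.

Our purpose is to give one short proof of both results of \cite{KS18}. We show
that for every $r$ between $\Dt$ and a fixed constant, the error produced by
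the splitting is at most
\begin{equation}\label{eq:intro}
 C\Bigl(\Var(r)+r^{2\ks}+\frac{\Dt}{r}\Bigr),
\end{equation}
where $\Var$ is an $L^1$ modulus of continuity of $u_0$. Convergence follows
for all square integrable data (Theorem~\ref{thm:conv}), and optimizing in $r$
gives a rate (Theorem~\ref{thm:rate}). In the setting of
\cite[Theorem~6.1]{KS18} this rate is $\frac12$.

Let us indicate what becomes simpler. The proofs in \cite{KS18} use fractional
$BV$ estimates, their conversion into time continuity, and compactness in the
space of Young measures. The error estimate requires in addition Malliavin
derivatives of viscous solutions and two doublings of the space and time
variables, one of them based on an anticipating It\^o formula. None of these
steps occurs below. We double only the space variable, and construct a
functional that grows by at most a factor $e^{C\Dt}$ in each half of a
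splitting step. One computation (Proposition~\ref{prop:step}) covers both
halves. No lemma of \cite{KS18} is used. Like that paper, we quote
Kru\v{z}kov's theory and the well-posedness theory of \cite{KS17}. The latter,
which does rely on Malliavin calculus, serves here only to provide the viscous
solutions and to identify their limit.

Several ingredients come from earlier work. Doubling of variables is due to
Kru\v{z}kov \cite{Kruzkov}, and its use for error estimates to Kuznetsov
\cite{Kuznetsov}. The comparison with a viscous solution follows \cite{BVW},
and the It\^o correction is treated essentially as in \cite{CDK,DV,FN}. The
view of splitting as a discrepancy between two clocks is that of Gy\"ongy and
Krylov \cite{GK}. Test functions transported by the characteristics of the
kinetic formulation \cite{LPT} were used by Lions, Perthame and Souganidis
\cite{LPS} for rough fluxes. Closest in technique is the analysis of the
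transport-collapse scheme by Gess, Perthame and Souganidis \cite{GPS}, for
equations without a source. There the error caused by such transport is
bounded by the entropy dissipation, which leads to a balance of the form
$r+\Dt/r$. What we add is a symmetric two-point entropy that carries this
mechanism over to the splitting of an It\^o source.

Section~\ref{sec:prelim} states the results quoted from \cite{KS17}, and
Section~\ref{sec:split} describes the method. The energy inequality and the
one-step estimate are proved in Section~\ref{sec:apriori}. We derive
\eqref{eq:intro} and convergence in Section~\ref{sec:conv}, and the rate in
Section~\ref{sec:error}. A routine mollification argument is deferred to
Section~\ref{sec:app}.

\section{Preliminaries}\label{sec:prelim}

We work with the weights of \cite{KS17,KS18}. Fix a nonzero
$\phi\in C^1(\R^d)\cap L^1(\R^d)$ with $\abs{\nabla\phi}\le C_\phi\phi$. Then
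$\phi$ is positive and
\begin{equation}\label{eq:weight}
 \phi(x+z)\le e^{C_\phi\abs{z}}\phi(x).
\end{equation}
Let $L^p_\phi=L^p(\R^d,\phi\,dx)$, with norm $\norm{\cdot}_{p,\phi}$, and set
\[
 \X_s=L^2(\Omega,\fcal_s,P;L^2_\phi),\qquad \M(v)=1+E\norm{v}_{2,\phi}^2.
\]
A \emph{mollifier} on $\R^n$ is a smooth even function $J\ge0$ of integral one,
supported in the unit ball, and $J_r=r^{-n}J(\cdot/r)$. Constants $C$ may
depend on $d$, $T$, $\phi$ and the constants in \eqref{A:f}--\eqref{A:s1}. They
never depend on $\Dt$ or on the parameters $r,\eps,\theta$ introduced below.

The notion of solution is that of \cite{KS17}. We record it to make the
statements precise; the inequality itself will not be used.

\begin{definition}
A predictable process $u\in L^2([0,T]\times\Omega;L^2_\phi)$ is a
\emph{stochastic entropy solution} of \eqref{eq:SBL} if
\begin{multline*}
 E\iint_{\Pi_T}\Bigl(S(u-V)\partial_t\psi
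 +\int_V^uS'(\xi-V)f'(\xi)\,d\xi\cdot\nabla\psi\Bigr)dx\,dt
 +E\int_{\R^d}S(u_0-V)\psi(0,x)\,dx\\
 +E\iint_{\Pi_T}S''(u-V)\,\sigma(x,u)
 \bigl(\tfrac12\sigma(x,u)-D_tV\bigr)\psi\,dx\,dt\ge0
\end{multline*}
whenever $0\le\psi\in C_c^\infty([0,T)\times\R^d)$, $S\in C^2(\R)$ is
nonnegative and convex with $S''$ compactly supported, and $V$ belongs to the
domain $\mathbb{D}^{1,2}$ of the Malliavin derivative $D$.
\end{definition}

For $\eps>0$, consider the viscous problem
\begin{equation}\label{eq:visc}
 dU+\Div f(U)\,dt=\eps\Delta U\,dt+\sigma(x,U)\,dB,\qquad U(s)=v.
\end{equation}
We take the following from \cite[Sections~2--5]{KS17}; see in particular
Theorems~4.1 and~5.1 there. The same facts are quoted in
\cite[Sections~2 and~6]{KS18}.

\begin{theorem}[\cite{KS17}]\label{thm:quoted}\leavevmode
\begin{itemize}
\item[(i)] For $v\in\X_s$, problem \eqref{eq:visc} has a unique predictable mild
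solution $U(t)=\seps(t,s)v$ with $\sup_{s\le t\le T}\M(U(t))<\infty$. It
satisfies \eqref{eq:visc} when tested against functions in $C_c^\infty(\R^d)$.
\item[(ii)] For $u_0\in\X_0$, problem \eqref{eq:SBL} has a unique stochastic
entropy solution $u$, and $u^\eps:=\seps(\cdot,0)u_0\to u$ in
$L^1([0,T]\times\Omega;L^1_\phi)$ as $\eps\downarrow0$. If
$u_0\in L^p(\Omega;L^p_\phi)$ with $2\le p<\infty$, then
$u\in L^p([0,T]\times\Omega;L^p_\phi)$.
\end{itemize}
\end{theorem}

By uniqueness, $u^\eps(t)=\seps(t,s)u^\eps(s)$ for $s\le t$.

\section{Operator splitting}\label{sec:split}

Denote by $\scl(\tau)$ the entropy solution operator of
$\partial_tv+\Div f(v)=0$, and by $\scl^\eps(\tau)$ the solution operator of
$\partial_tv+\Div f(v)=\eps\Delta v$. We use two classical facts
\cite{Kruzkov,Kuznetsov}: for $v,w\in L^2_\phi$ and $\tau\ge0$,
\begin{gather}
 \norm{\scl(\tau)v-\scl(\tau)w}_{1,\phi}
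 \le e^{C_\phi\norm{f}_{\Lip}\tau}\norm{v-w}_{1,\phi},\label{eq:CLstab}\\
 \scl^\eps(\tau)v\to\scl(\tau)v\quad\text{in $L^1_\phi$ as }\eps\downarrow0.
 \label{eq:CLvisc}
\end{gather}
The first is Kato's inequality tested with $\phi$. The second is standard for
$v\in C_c^\infty(\R^d)$. It extends by density, because the viscous Kato
inequality, tested with $\phi\star J$, shows that the maps $\scl^\eps(\tau)$,
$\eps\le1$, are uniformly Lipschitz in the $L^1_\phi$ norm. On random data
these operators act for each $\omega$ separately, and by continuity they
preserve $\fcal_s$-measurability.

For $w\in\X_s$, let $W(t)=\ssde(t,s)w$ solve
\[
 W(t,x)=w(x)+\int_s^t\sigma(x,W(t',x))\,dB(t').
\]
At a fixed $x$, the difference $Z$ of two solutions satisfies $dZ=\beta Z\,dB$
for a predictable $\beta$ with $\abs{\beta}\le\norm{\sigma}_{\Lip}$. Hence $Z$
is $Z(s)$ times a positive martingale starting from $1$, and
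\begin{equation}\label{eq:SDEstab}
 E\norm{\ssde(t,s)v-\ssde(t,s)w}_{1,\phi}=E\norm{v-w}_{1,\phi}.
\end{equation}

Let $\Dt=T/N$ and $t_n=n\Dt$. Starting from $u^0\in\X_0$, which may differ from
$u_0$, the method computes
\[
 u^{n+1}=\ssde(t_{n+1},t_n)\scl(\Dt)u^n,\qquad 0\le n<N.
\]
The three time interpolants considered in \cite{KS18} are
\begin{align*}
 \udt(t)&=\ssde(t,t_n)\scl(\Dt)u^n, && t\in(t_n,t_{n+1}],\\
 \vdt(t)&=\scl(t-t_n)u^n, && t\in[t_n,t_{n+1}),\\
 \edt(t)&=\scl(t-t_n)u^n+\bigl(\ssde(t,t_n)-\mathcal{I}\bigr)\scl(\Dt)u^n,
 && t\in[t_n,t_{n+1}].
\end{align*}
We set $\udt(0)=u^0$ and $\vdt(T)=u^N$, and write $\zdt$ for any one of the
three.

\section{A priori estimates}\label{sec:apriori}

The only bound we need on an individual solution is the usual energy
inequality. Differential identities and inequalities in $t$ are always meant in
integrated form.

\begin{lemma}[energy estimates]\label{lem:energy}
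Let $0<\eps\le1$ and $v,w\in\X_s$, and put $U=\seps(\cdot,s)v$,
$W=\ssde(\cdot,s)w$. Then $U\in C([s,T];L^2(\Omega;L^2_\phi))$,
$\nabla U\in L^2([s,T]\times\Omega;L^2_\phi)$, and
\begin{equation}\label{eq:energy}
 \frac{d}{dt}\M(U)+\eps E\norm{\nabla U}_{2,\phi}^2\le C\M(U),
 \qquad \frac{d}{dt}\M(W)\le C\M(W).
\end{equation}
Moreover, for $0\le\tau\le\Dt$ and $t_n\le t\le t_{n+1}$,
\begin{equation}\label{eq:scheme}
\begin{gathered}
 \M(\scl(\tau)u^n)\le C\M(u^0),\\
 E\norm{(\ssde(t,t_n)-\mathcal{I})\scl(\tau)u^n}_{1,\phi}
 \le C\sqrt{\Dt\,\M(u^0)}.
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
\textit{1.~Viscous equation.} Let a subscript $\nu\in(0,1]$ denote convolution
in $x$ with $J_\nu$. By \eqref{eq:weight}, this operation is uniformly bounded
on $L^2_\phi$ and tends strongly to the identity. For each $x$,
\begin{equation}\label{eq:moll}
 dU_\nu=\Div\bigl(\eps\nabla U_\nu-f(U)_\nu\bigr)\,dt+\sigma(\cdot,U)_\nu\,dB.
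\end{equation}
It\^o's formula for $U_\nu^2$ and an integration by parts give
\[
 \frac{d}{dt}\M(U_\nu)
 =2E\int\bigl(f(U)_\nu-\eps\nabla U_\nu\bigr)\cdot
 \bigl(\phi\nabla U_\nu+U_\nu\nabla\phi\bigr)\,dx
 +E\norm{\sigma(\cdot,U)_\nu}_{2,\phi}^2.
\]
By Young's inequality, the right-hand side is at most
$-\eps E\norm{\nabla U_\nu}_{2,\phi}^2+C\eps^{-1}\M(U)$. Thus $\nabla U_\nu$ is
bounded in $L^2([s,T]\times\Omega;L^2_\phi)$, the gradient $\nabla U$ belongs to
this space, and the identity holds without the subscripts. In particular
$\M(U(t))$ is continuous. Since \eqref{eq:visc} makes $U$ weakly continuous in
$L^2(\Omega;L^2_\phi)$, it is strongly continuous.

With $F(a)=\int_0^af(\xi)\,d\xi$ we have $\abs{F(a)}\le Ca^2$ and
\[
 \int f(U)\cdot\nabla U\,\phi\,dx=-\int F(U)\cdot\nabla\phi\,dx.
\]
Also
$2\eps\abs{U\nabla U\cdot\nabla\phi}\le(\eps\abs{\nabla U}^2+C_\phi^2U^2)\phi$.
This proves the first inequality in \eqref{eq:energy}.

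\textit{2.~Splitting steps.} The second inequality holds because
$\frac{d}{dt}\M(W)=E\norm{\sigma(\cdot,W)}_{2,\phi}^2$. Hence, in time $\tau$,
the flows $\seps$ and $\ssde$ increase $\M$ by at most a factor $e^{C\tau}$. So
does $\scl$, by the case $\sigma=0$, \eqref{eq:CLvisc} and Fatou's lemma.
Iteration gives the first bound in \eqref{eq:scheme}. The second then follows
from the It\^o isometry and $\norm{\cdot}_{1,\phi}\le C\norm{\cdot}_{2,\phi}$.
\end{proof}

Before defining the comparison functional, let us explain the idea. Up to
entropy dissipation, the conservation law moves the level $\xi$ of a function
with velocity $f'(\xi)$. Suppose that $v$ has been convected for $\theta$ time
units longer than $w$. Then the level $\xi$ of $v$ at $x$ should be compared
with the same level of $w$ near $x-\theta f'(\xi)$. During the deterministic
half of a splitting step we hold the exact solution still, and a lag of $\Dt$
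builds up. During the stochastic half both functions feel the same noise, but
only the exact solution is convected, so the lag returns to zero. If the kernel
follows this lag, the large convection terms cancel within each half step. The
price is a small loss of convexity, which the energy inequality absorbs.

Fix $r$ with
\begin{equation}\label{eq:r}
 \Dt\le r\le r_*:=\frac1{1+C_\phi},
\end{equation}
and set
\[
 \rho_r(z)=r^{-d}\exp\Bigl(-\sqrt{1+\abs{z/r}^2}\Bigr),\qquad
 \varphi(x,y)=\rho_r(x-y)\,\phi\bigl(\tfrac{x+y}2\bigr).
\]
The reason for an exponential kernel is the inequality
$\abs{\nabla\rho_r}\le\rho_r/r$. The function $\varphi$ is symmetric, and
$\varphi(x,y)\le r^{-d}e^{-\abs{x-y}/(2r)}\phi(x)$ by \eqref{eq:weight} and
\eqref{eq:r}. Consequently
\begin{equation}\label{eq:moments}
 \int\abs{x-y}^\alpha\varphi(x,y)\,dy\le Cr^\alpha\phi(x),\qquad 0\le\alpha\le2.
\end{equation}

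For $\abs{\theta}\le\Dt$, define the shifted kernel and the two-point entropy
\begin{align}
 g(\xi)=g(\xi;x,y,\theta)
 &=\rho_r\bigl(x-y-\theta f'(\xi)\bigr)\,\phi\bigl(\tfrac{x+y}2\bigr),\notag\\
 H(a,b;x,y,\theta)
 &=\int_\R\abs{\int_{b+k}^{a-k}g(\xi)\,d\xi}J_r(k)\,dk,\label{eq:H}
\end{align}
where $J$ is a fixed mollifier on $\R$. At $\theta=0$ this is $\varphi$ times a
smoothed version of $\abs{a-b}$. The associated entropy flux is
\[
 Q(a,b;x,y,\theta)=\int_\R\sign(a-b-2k)
 \int_{b+k}^{a-k}f'(\xi+k)\,g(\xi)\,d\xi\,J_r(k)\,dk.
\]
Subscripts $a,b$ denote partial derivatives. When applied to $H$ or $Q$, the
operators $\nabla_x$ and $\Div_x$ act with $a$ and $b$ held fixed.

\begin{lemma}\label{lem:H}
The function $H$ is $C^2$ in $(a,b)$ and $C^1$ in $(x,\theta)$, and it has the
following properties.
\begin{itemize}
\item[(i)] $H(a,b;x,y,\theta)=H(b,a;y,x,-\theta)$, and
\[
 C^{-1}\abs{a-b}\varphi\le H\le C(\abs{a-b}+r)\varphi.
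\]
\item[(ii)] $\abs{H_a}+\abs{H_b}+r\abs{\nabla_xH_a}+r\abs{\partial_\theta H_a}
\le C\varphi$.
\item[(iii)] $Q_a=f'(a)H_a$ and $\abs{\partial_\theta H+\Div_xQ}\le CH$.
\item[(iv)] $H_{aa}=\mu+e_1$, $H_{ab}=-\mu$ and $H_{bb}=\mu+e_2$, where
\[
 0\le\mu\le\frac Cr\,\mathbf{1}_{\abs{a-b}\le2r}\,\varphi,\qquad
 \abs{e_1}+\abs{e_2}\le C\frac{\Dt}{r}\,\varphi.
\]
\end{itemize}
\end{lemma}

\begin{proof}
From $\abs{\nabla\rho_r}\le\rho_r/r$ and $\abs\theta\le\Dt\le r$ we obtain
\begin{equation}\label{eq:g}
 C^{-1}\varphi\le g\le C\varphi,\qquad
 \abs{\nabla_xg}+\abs{\partial_\theta g}\le\frac Cr\,g,\qquad
 \abs{\partial_\xi g}\le C\frac{\Dt}r\,g.
\end{equation}
The symmetry in (i) follows from $g(\xi;y,x,-\theta)=g(\xi;x,y,\theta)$ and the
substitution $k\mapsto-k$. The bounds in (i) follow from \eqref{eq:g} and
\[
 \abs{a-b}\le\int\abs{a-b-2k}J_r(k)\,dk\le\abs{a-b}+2r.
\]

Write $\varsigma=\sign(a-b-2k)$. Since $g>0$, the absolute value in
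\eqref{eq:H} equals $\varsigma\int_{b+k}^{a-k}g\,d\xi$. The inner integrals in
$H$ and $Q$ vanish where $\varsigma$ jumps. Therefore
\begin{equation}\label{eq:Ha}
 H_a=\int\varsigma\,g(a-k)J_r(k)\,dk,\qquad
 H_b=-\int\varsigma\,g(b+k)J_r(k)\,dk,
\end{equation}
and likewise $Q_a=f'(a)H_a$. Now (ii) follows from \eqref{eq:g}.

For the inequality in (iii), note that
\[
 \partial_\theta H+\Div_xQ=\int\varsigma\int_{b+k}^{a-k}
 \bigl(\partial_\theta g+f'(\xi+k)\cdot\nabla_xg\bigr)\,d\xi\,J_r(k)\,dk.
\]
The shift was chosen so that the derivatives of $\rho_r$ cancel in
\[
 \partial_\theta g+f'(\xi)\cdot\nabla_xg
 =\tfrac12\,\rho_r\bigl(x-y-\theta f'(\xi)\bigr)\,
 f'(\xi)\cdot\nabla\phi\bigl(\tfrac{x+y}2\bigr).
\]
This is bounded in modulus by $Cg$. So is
$(f'(\xi+k)-f'(\xi))\cdot\nabla_xg$, by \eqref{A:f1}, \eqref{eq:g} and
$\abs k\le r$. This proves (iii).

Finally, differentiate \eqref{eq:Ha}. The jump of $\varsigma$ at $k=(a-b)/2$
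produces $\mu=J_r(\frac{a-b}2)\,g(\frac{a+b}2)$, and the remaining terms are
\[
 e_1=\int\varsigma\,\partial_\xi g(a-k)J_r(k)\,dk,\qquad
 e_2=-\int\varsigma\,\partial_\xi g(b+k)J_r(k)\,dk.
\]
These are continuous, as one sees by taking $a-k$, respectively $b+k$, as the
variable of integration. The bounds in (iv) follow from \eqref{eq:g}.
\end{proof}

Put $\lambda=r^{2\ks}+\Dt/r$. For a constant $K>0$ to be chosen, the comparison
functional is
\[
 \Dist_\theta(v,w)=E\iint H\bigl(v(x),w(y);x,y,\theta\bigr)\,dx\,dy
 +K\lambda\bigl(\M(v)+\M(w)\bigr).
\]
By Lemma~\ref{lem:H}(i),
\begin{equation}\label{eq:sym}
 \Dist_\theta(v,w)=\Dist_{-\theta}(w,v).
\end{equation}

\begin{proposition}[one-step estimate]\label{prop:step}
There are constants $K$ and $C$ with the following property. Assume
\eqref{eq:r} and $0<\eps\le\Dt^2$. Let $v,w\in\X_s$, $0\le\tau\le T-s$, and
$\theta,\theta+\tau\in[-\Dt,\Dt]$. Then
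\begin{align}
 \Dist_{\theta+\tau}\bigl(\seps(s+\tau,s)v,\,\ssde(s+\tau,s)w\bigr)
 &\le e^{C\tau}\Dist_\theta(v,w),\label{eq:stepS}\\
 \Dist_{\theta+\tau}\bigl(\scl(\tau)v,\,w\bigr)
 &\le e^{C\tau}\Dist_\theta(v,w).\label{eq:stepD}
\end{align}
\end{proposition}

\begin{proof}
\textit{1.~Stochastic step.} Let $U(t)=\seps(t,s)v$ and $W(t)=\ssde(t,s)w$. We
evaluate $H$, $Q$ and their derivatives at $(U(t,x),W(t,y);x,y,\theta+t-s)$,
and abbreviate
\[
 \sigma_1=\sigma(x,U(t,x)),\qquad \sigma_2=\sigma(y,W(t,y)),\qquad
 \mathcal{H}(t)=E\iint H\,dx\,dy.
\]
Both processes are adapted and are taken at the same time, so the classical
It\^o formula applies (see Section~\ref{sec:app}). It gives
\begin{equation}\label{eq:ito}
 \frac{d}{dt}\mathcal{H}=\Term_1+\Term_2+\Term_3,
\end{equation}
where
\begin{align*}
 \Term_1&=E\iint\bigl(\partial_\theta H-H_a\,f'(U)\cdot\nabla U\bigr)\,dx\,dy,\\
 \Term_2&=-\eps E\iint\bigl(H_{aa}\abs{\nabla U}^2
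 +\nabla_xH_a\cdot\nabla U\bigr)\,dx\,dy,\\
 \Term_3&=\frac12E\iint\bigl(H_{aa}\sigma_1^2+2H_{ab}\sigma_1\sigma_2
 +H_{bb}\sigma_2^2\bigr)\,dx\,dy.
\end{align*}

Consider the convection term $\Term_1$. We have
$\abs Q+r\abs{\nabla_xQ}\le CH$ and $\abs{Q_a}\le C\varphi$. Hence, for almost
every $(t,y,\omega)$, the composite function $x\mapsto Q$ belongs to
$W^{1,1}(\R^d)$. Its divergence, $H_af'(U)\cdot\nabla U+\Div_xQ$, has integral
zero. By Lemma~\ref{lem:H}(iii),
\[
 \Term_1=E\iint(\partial_\theta H+\Div_xQ)\,dx\,dy\le C\mathcal{H}.
\]

In the viscous term $\Term_2$ we use $H_{aa}\ge-C(\Dt/r)\varphi$ and
$\abs{\nabla_xH_a}\le C\varphi/r$. Since $\sqrt\eps\le\Dt$, we also have
$\eps\abs{\nabla U}\le\Dt\,(1+\eps\abs{\nabla U}^2)$. By \eqref{eq:moments},
\[
 \Term_2\le C\frac{\Dt}r\bigl(1+\eps E\norm{\nabla U}_{2,\phi}^2\bigr).
\]

By Lemma~\ref{lem:H}(iv), the integrand of the noise term $\Term_3$ equals
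$\mu(\sigma_1-\sigma_2)^2+e_1\sigma_1^2+e_2\sigma_2^2$. Where $\mu\ne0$ we have
$\abs{U-W}\le2r$, so \eqref{A:s} and \eqref{A:s1} give
\[
 \mu(\sigma_1-\sigma_2)^2
 \le\frac Cr\bigl(r^2+\abs{x-y}^{2\ks+1}(1+U^2)\bigr)\varphi.
\]
Using \eqref{eq:moments}, the linear growth of $\sigma$ and $r\le r^{2\ks}$, we
find
\[
 \Term_3\le C\lambda\bigl(\M(U)+\M(W)\bigr).
\]

Altogether, there is a constant $C_0$, independent of $K$, such that
\[
 \frac{d}{dt}\mathcal{H}\le C_0\mathcal{H}
 +C_0\lambda\bigl(\M(U)+\M(W)+\eps E\norm{\nabla U}_{2,\phi}^2\bigr).
\]
Choose $K=C_0$ and add $K\lambda$ times the two inequalities
\eqref{eq:energy}. The gradient terms cancel, leaving
\[
 \frac{d}{dt}\Dist_{\theta+t-s}(U(t),W(t))\le C\,\Dist_{\theta+t-s}(U(t),W(t)).
\]
Gr\"onwall's inequality yields \eqref{eq:stepS}.

\textit{2.~Deterministic step.} The coefficient $\sigma\equiv0$ obeys every
bound used above, so Step~1 applies to it with the same $K$ and $C$. In this
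case \eqref{eq:stepS} reads
\[
 \Dist_{\theta+\tau}(\scl^\eps(\tau)v,w)\le e^{C\tau}\Dist_\theta(v,w).
\]
By \eqref{eq:CLvisc}, $\scl^\eps(\tau)v\to\scl(\tau)v$ in measure with respect
to $\phi\,dx\,dP$, hence almost everywhere along a sequence $\eps\downarrow0$.
The integrands in $\Dist$ are nonnegative and continuous, so Fatou's lemma
gives \eqref{eq:stepD}.
\end{proof}

\section{Convergence}\label{sec:conv}

To undo the doubling of variables one normally uses a modulus of continuity of
one of the two functions. If a constant factor may be lost, the triangle
inequality is enough.

\begin{lemma}\label{lem:undouble}
For $0<r\le r_*$ and $v,w\in L^1_\phi$,
\[
 \norm{v-w}_{1,\phi}\le C\iint\abs{v(x)-w(y)}\varphi(x,y)\,dx\,dy.
\]
\end{lemma}

\begin{proof}
Let $A(z)=\norm{v-w(\cdot+z)}_{1,\phi}$. For $\abs z\le r/2$, integrate
\begin{multline*}
 \abs{v(x)-w(x)}\le\abs{v(x)-w(x+z)}\\
 +\abs{v(x+2z)-w(x+z)}+\abs{v(x+2z)-w(x)}
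\end{multline*}
against $\phi$. By \eqref{eq:weight},
$\norm{v-w}_{1,\phi}\le C(A(z)+A(-z)+A(-2z))$. Averaging over $z$ gives
$\norm{v-w}_{1,\phi}\le Cr^{-d}\int_{\abs z\le r}A(z)\,dz$. It remains to note
that $r^{-d}\phi(x)\le C\varphi(x,x+z)$ for $\abs z\le r$.
\end{proof}

From now on, constants may also depend on $u_0$ and $u^0$. The modulus of
continuity appearing in \eqref{eq:intro} is
\[
 \Var(r)=E\iint\abs{u_0(x)-u_0(y)}\,\rho_r(x-y)\,
 \phi\bigl(\tfrac{x+y}2\bigr)\,dx\,dy.
\]

\begin{proposition}\label{prop:main}
Let $u_0,u^0\in\X_0$. Assume \eqref{eq:r} and $0<\eps\le\Dt^2$. Then, for all
$t\in[0,T]$,
\begin{multline}\label{eq:main}
 E\norm{u^\eps(t)-\zdt(t)}_{1,\phi}\\
 \le e^{C_\phi\norm{f}_{\Lip}t}E\norm{u_0-u^0}_{1,\phi}
 +C\Bigl(\Var(r)+r^{2\ks}+\frac{\Dt}r\Bigr).
\end{multline}
\end{proposition}

\begin{proof}
For $t\in[t_n,t_{n+1}]$ and $\tau\in[0,\Dt]$, set
\[
 w^n(t,\tau)=\ssde(t,t_n)\scl(\tau)u^n.
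\]
Let $\bar u^n$ and $\bar w^n$ be the same objects for the method started from
$u_0$.

\textit{1.~Inductive step.} Put $d_n=\Dist_0(u^\eps(t_n),\bar u^n)$. Both
$u^\eps(t_n)$ and $\scl(\tau)\bar u^n$ belong to $\X_{t_n}$. Apply
\eqref{eq:stepS} with $\theta=-\tau$, then the symmetry \eqref{eq:sym}, and then
\eqref{eq:stepD} with $\theta=0$:
\begin{equation}\label{eq:cycle}
\begin{split}
 \Dist_{t-t_n-\tau}\bigl(u^\eps(t),\bar w^n(t,\tau)\bigr)
 &\le e^{C\Dt}\,\Dist_{-\tau}\bigl(u^\eps(t_n),\scl(\tau)\bar u^n\bigr)\\
 &=e^{C\Dt}\,\Dist_{\tau}\bigl(\scl(\tau)\bar u^n,u^\eps(t_n)\bigr)
 \le e^{2C\Dt}d_n.
\end{split}
\end{equation}
For $t=t_{n+1}$ and $\tau=\Dt$ this says $d_{n+1}\le e^{2C\Dt}d_n$. By
Lemma~\ref{lem:H}(i) and $r\le\lambda$, we have $d_0\le C(\Var(r)+\lambda)$.
The left-hand side of \eqref{eq:cycle} therefore obeys a bound of the same
form. The lower bound in Lemma~\ref{lem:H}(i) and Lemma~\ref{lem:undouble} now
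give
\[
 E\norm{u^\eps(t)-\bar w^n(t,\tau)}_{1,\phi}\le C(\Var(r)+\lambda).
\]

\textit{2.~Initial error.} By \eqref{eq:CLstab}, \eqref{eq:SDEstab} and
$t_n+\tau\le t+\Dt$,
\begin{align*}
 E\norm{\bar w^n(t,\tau)-w^n(t,\tau)}_{1,\phi}
 &\le e^{C_\phi\norm{f}_{\Lip}(t_n+\tau)}E\norm{u_0-u^0}_{1,\phi}\\
 &\le e^{C_\phi\norm{f}_{\Lip}t}E\norm{u_0-u^0}_{1,\phi}+C\Dt.
\end{align*}

\textit{3.~Interpolants.} At the grid points all three interpolants take the
values $u^n=w^n(t_n,0)$ and $u^N=w^{N-1}(T,\Dt)$. For $t_n<t<t_{n+1}$ we have
$\udt(t)=w^n(t,\Dt)$. By \eqref{eq:scheme}, $\vdt(t)$ and $\edt(t)$ are within
$C\sqrt{\Dt}$ of $w^n(t,t-t_n)$ in $L^1(\Omega;L^1_\phi)$. Since
$\Dt\le\sqrt{\Dt}\le r+\Dt/r\le\lambda$, the estimate follows.
\end{proof}

To estimate $\Var$, we compare it with the averages
\[
 m(\ell)=\ell^{-d}\,E\iint_{\abs{x-y}\le\ell}\abs{u_0(x)-u_0(y)}\,
 \phi\bigl(\tfrac{x+y}2\bigr)\,dx\,dy.
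\]
We have
$r^d\rho_r(z)\le e^{-\abs z/r}=\int_0^\infty\mathbf{1}_{\abs z\le r\ell}\,
e^{-\ell}\,d\ell$. This and \eqref{eq:weight} give, respectively,
\begin{equation}\label{eq:tail}
 \Var(r)\le\int_0^\infty m(r\ell)\,\ell^de^{-\ell}\,d\ell,
 \qquad m(\ell)\le Ce^{C_\phi\ell/2}.
\end{equation}
Translations are continuous in $L^1(\Omega;L^1_\phi)$, so $m(\ell)\to0$ as
$\ell\downarrow0$. By dominated convergence, $\Var(r)\to0$ as $r\downarrow0$.

\begin{theorem}\label{thm:conv}
Assume \eqref{A:f}, \eqref{A:f1}, \eqref{A:s}, \eqref{A:s1}, and let
$u_0\in\X_0$. The entropy solution $u$ has a representative in
$C([0,T];L^1(\Omega;L^1_\phi))$, and \eqref{eq:main} holds with this
representative in place of $u^\eps$. In particular, if $u^0=u_0$, then
\begin{equation}\label{eq:conv}
 \lim_{\Dt\downarrow0}\,\sup_{0\le t\le T}E\norm{u(t)-\zdt(t)}_{1,\phi}=0.
\end{equation}
\end{theorem}

\begin{proof}
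Take $u^0=u_0$, $\Dt\le r_*^2$ and $r=\sqrt{\Dt}$ in
Proposition~\ref{prop:main}. For $\eps,\eps'\le\Dt^2$, the triangle inequality
gives
\[
 \sup_{0\le t\le T}E\bigl\Vert u^\eps(t)-u^{\eps'}(t)\bigr\Vert_{1,\phi}
 \le C\bigl(\Var(\sqrt{\Dt})+\Dt^{\ks}\bigr).
\]
The right-hand side tends to zero with $\Dt$. Hence $u^\eps$ converges in
$C([0,T];L^1(\Omega;L^1_\phi))$ as $\eps\downarrow0$, and the limit represents
$u$ by Theorem~\ref{thm:quoted}(ii). We may thus let $\eps\downarrow0$ in
\eqref{eq:main} for every $t$ and all admissible $u^0$, $\Dt$, $r$. The choice
$r=\sqrt{\Dt}$ gives \eqref{eq:conv}.
\end{proof}

\begin{remark}\label{rem:young}
This contains \cite[Theorem~5.1]{KS18}, which is phrased in terms of Young
measures. Indeed, let $\Psi:\R\times\Pi_T\times\Omega\to\R$ be a
Carath\'eodory function. By \eqref{eq:conv}, $\Psi(\zdt,\cdot)\to\Psi(u,\cdot)$
in measure with respect to the finite measure $\phi\,dx\,dt\,dP$. By Egorov's
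theorem, any weak $L^1$ limit of $\Psi(\zdt,\cdot)$ equals $\Psi(u,\cdot)$. So
the representation of weak limits asserted there holds along the full
sequence, with the process $u(t,x,\alpha,\omega):=u(t,x,\omega)$,
$\alpha\in[0,1]$. This process is predictable, its mean in $\alpha$ is the
entropy solution, and it lies in $L^p$ for $L^p$ data by
Theorem~\ref{thm:quoted}(ii).
\end{remark}

\section{Error estimate}\label{sec:error}

We now impose on $u_0$ the regularity condition of \cite{KS18}: for some
$\kappa_0\in(0,1]$ and every mollifier $J$ on $\R^d$,
\begin{equation}\label{eq:data}
 E\iint\abs{u_0(x+z)-u_0(x-z)}J_r(z)\phi(x)\,dx\,dz=O(r^{\kappa_0})
 \quad\text{as }r\downarrow0.
\end{equation}
The value $\kappa_0=1$ corresponds to $BV$ data. By $u$ we mean the continuous
representative from Theorem~\ref{thm:conv}.

\begin{theorem}\label{thm:rate}
Assume \eqref{A:f}, \eqref{A:f1}, \eqref{A:s}, \eqref{A:s1}. Let
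$u_0,u^0\in\X_0$, suppose that $u_0$ satisfies \eqref{eq:data}, and put
$\gamma=\min\{\kappa_0,2\ks\}$. There is a constant $C$, independent of $\Dt$,
such that for $\zdt\in\{\udt,\vdt,\edt\}$ and all $t\in[0,T]$,
\[
 E\norm{u(t)-\zdt(t)}_{1,\phi}
 \le e^{C_\phi\norm{f}_{\Lip}t}E\norm{u_0-u^0}_{1,\phi}
 +C\Dt^{\gamma/(1+\gamma)}.
\]
\end{theorem}

\begin{proof}
Use \eqref{eq:data} with a mollifier that is positive on $\{\abs z\le\frac12\}$.
The change of variables $(x,y)\mapsto(\frac{x+y}2,\frac{x-y}2)$ shows that
$m(\ell)\le C\ell^{\kappa_0}$ for small $\ell$. By the second bound in
\eqref{eq:tail}, $m(\ell)\le C\ell^{\kappa_0}e^{C_\phi\ell/2}$ for all $\ell>0$.
The first bound then gives $\Var(r)\le Cr^{\kappa_0}$ for $r\le r_*$. Thus the
last term in \eqref{eq:main} is at most $C(r^\gamma+\Dt/r)$.

If $\Dt\le r_*^2$, take $r=\Dt^{1/(1+\gamma)}$. Then
$\Dt\le r\le\sqrt{\Dt}\le r_*$, and Theorem~\ref{thm:conv} gives the claim. If
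$\Dt>r_*^2$, it suffices to enlarge $C$, since $E\norm{u(t)}_{1,\phi}$ and
$E\norm{\zdt(t)}_{1,\phi}$ are bounded by Theorem~\ref{thm:conv} and
\eqref{eq:scheme}.
\end{proof}

\begin{corollary}[{\cite[Theorem~6.1]{KS18}}, with an improved rate]
Assume \eqref{A:f} and \eqref{A:f1}, and let $\sigma=\sigma(u)$ be Lipschitz
continuous. Let $u_0,u^0\in\X_0$, and suppose that $u_0$ satisfies
\eqref{eq:data} with $\kappa_0=1$. Then
\[
 E\norm{u(t)-\edt(t)}_{1,\phi}
 \le e^{C_\phi\norm{f}_{\Lip}t}
 \Bigl(E\norm{u_0-u^0}_{1,\phi}+C\Dt^{1/2}\Bigr),\qquad t\in[0,T].
\]
In particular, the same bound holds with $\Dt^{1/3}$ in place of $\Dt^{1/2}$.
\end{corollary}

\begin{proof}
Condition \eqref{A:s1} holds with $\ks=\frac12$, so $\gamma=1$. For the last
assertion, use $\Dt^{1/2}\le T^{1/6}\Dt^{1/3}$.
\end{proof}

\begin{remark}
Two hypotheses of \cite[Theorem~6.1]{KS18} were not needed: the boundedness of
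$\sigma$ and the $BV$ regularity of $u^0$. For $\vdt$ the exponent $\frac12$ is
optimal, since $f=0$, $\sigma=1$ and $u_0=u^0=0$ give
$u(t)-\vdt(t)=B(t)-B(t_n)$. We make no claim of optimality for $\edt$ or at the
grid points.
\end{remark}

\section{Appendix}\label{sec:app}

\subsection*{Proof of the It\^o formula \eqref{eq:ito}}
The parameters $r$ and $\eps$ are fixed here. For almost every $(x,y)$, the
process $W(\cdot,y)$ and the mollified process $U_\nu(\cdot,x)$ of
\eqref{eq:moll} are real It\^o processes with square integrable coefficients.
Apply the finite-dimensional It\^o formula to
\[
 t\mapsto H\bigl(U_\nu(t,x),W(t,y);x,y,\theta+t-s\bigr).
\]
Since $H_a$ and $H_b$ are bounded, the stochastic integrals have mean zero.
Take expectations, integrate in $(x,y)$, and integrate the term
$\eps H_a\Delta U_\nu$ by parts in $x$. All terms are integrable by
Lemma~\ref{lem:H} and \eqref{eq:moments}. The result is the integrated form of
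\eqref{eq:ito}, with
\[
 U,\qquad\nabla U,\qquad f'(U)\cdot\nabla U,\qquad\sigma_1
\]
replaced by their mollifications in $x$.

Let $\nu\downarrow0$. By Lemma~\ref{lem:energy} and \eqref{eq:moments}, these
four mollifications converge in $L^2$ of the finite measure
$\varphi\,dx\,dy\,dt\,dP$. By Lemma~\ref{lem:H}(ii), $H/\varphi$ and
$\partial_\theta H/\varphi$ are uniformly Lipschitz in $a$, so they converge in
$L^1$ of this measure. After division by $\varphi$, the coefficients $H_a$,
$\nabla_xH_a$, $H_{aa}$, $H_{ab}$ and $H_{bb}$ are uniformly bounded and
continuous in $a$, so they converge boundedly in measure. Each of them
multiplies a factor that converges in $L^1$. Hence every term passes to the
limit, which proves \eqref{eq:ito}. \qed

\end{document}
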